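\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Bases in $L^p$ modules]{ORTHOGONAL BASES IN NONCOMMUTATIVE $L^p$ MODULES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junge and Sherman showed that a complete module with an $L^{p/2}$-valued inner
product is a column sum of noncommutative $L^p$ spaces. We prove this by a
single short argument, valid for all $0<p\le\infty$ and all von Neumann
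algebras: Bessel's inequality shows that any maximal orthogonal family is a
basis. We then give a short proof of their theorem that an $L^p$ bimodule
($p\ne2$) forces Morita equivalence.
\end{abstract}

\maketitle

\section{Introduction}

A von Neumann algebra $\M$ comes with a scale of noncommutative $L^p$ spaces
\cite{H}, each of them a module over $\M$. Columns with entries in $L^2(\M)$
account for the Hilbert space representations of $\M$. Columns with entries in
$\M$ account for the self-dual C*-modules, by work of Paschke \cite{P}. Junge
and Sherman \cite{JS} found the theorem which contains both statements: a
complete right $\M$-module with an $L^{p/2}(\M)$-valued inner product is a
column sum of modules $q_\alpha L^p(\M)$. (A special case appears earlier in
\cite[Proposition 2.8]{J}.)

Their proof has four cases. For $p=2$ it quotes representation theory, and for
$p=\infty$ it follows Paschke. For $2<p<\infty$ it uses reflexivity, best
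approximation, and the differentiability of the norm. For $p<2$ it uses a
strictly semifinite weight and its analytic elements to build an auxiliary
Hilbert space, from which the module is recovered as a relative tensor product.
We know of no other proof in this generality; the later accounts \cite{JP},
\cite{CV} quote the theorem. Related algebraic questions about $L^p(\M)$ are
studied by Pavlov \cite{Pv}.

Why not argue as in a Hilbert space, as Paschke did? The apparent obstacle is
that for $p<\infty$ a vector $\xi$ cannot be normalized: with
$|\xi|=\ip{\xi}{\xi}^{1/2}$, the expression $\xi|\xi|^{-1}$ is not an element
of the module. But the Hilbert space argument only needs the coefficient
$|\xi|^{-1}\ip{\xi}{\eta}$ and the multiples $\xi|\xi|^{-1}a$, $a\in L^p(\M)$,
and \textit{these} make sense for every $p$. With them the four cases become
one, and no weight, modular group, tensor product, type decomposition, or
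geometry of the unit ball is needed. The proof is completed in Section
\ref{S:proof}. It includes all preliminary lemmas and uses no result of
\cite{JS}.

The last two sections treat the other main result of \cite{JS}, the rigidity of
$L^p$ bimodules for $p\ne2$. The original proof uses the equality case of
Clarkson's inequality, two structure theorems for $L^p$ isometries, and
non-embedding theorems for Schatten classes. We need only the first of these,
and we can drop the assumptions of $\sigma$-finiteness and $p>1$.

Statements in \cite{JS} are cited by their numbers in the arXiv version.

\section{Density and convergence in $L^p(\M)$}

All von Neumann algebras are arbitrary, and $0<p\le\infty$ unless otherwise
stated. We write $L^p$ for the Haagerup space $L^p(\M)$, with $L^\infty=\M$,
and we say ``norm'' also for a quasinorm. Limits in $L^p$ are taken in norm when
$p<\infty$ and $\sigma$-strongly when $p=\infty$; ``bounded'' always refers to
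the norm. Left and right supports are $s_\ell$ and $s_r$, or just $s$ for a
positive element.

We use the following basic facts. They can be found in \cite[Chapter II]{Te},
with \cite[Theorem 4.9]{FK} for exponents below 1; see also the summary in
\cite[Section 1]{RX}.
\begin{itemize}
\item The $L^p$ are self-adjoint subspaces of a single *-algebra of measurable
operators. They are stable under polar decomposition, with partial isometries
and supports in $\M$. If $h\in L^p_+$ and $t>0$, then $h^t\in L^{p/t}_+$. We
have $ab=0$ if and only if $s_r(a)\perp s_\ell(b)$.
\item There is an identification $L^1=\M_*$, with $\Tr$ denoting evaluation at
1. For $p<\infty$, $L^p$ is complete in the norm
$\|a\|_p=\|a^*\|_p=\Tr(|a|^p)^{1/p}$. H\"older's inequality holds for all
exponents. For $1\le p<\infty$, the pairing $\Tr(ba)$ identifies the dual of
$L^p$ with $L^{p'}$, where $1/p+1/p'=1$.
\item $L^p(M_2(\M))=M_2(L^p(\M))$, compatibly with products and adjoints.
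\end{itemize}

Given $a,b\in L^p$, put $h=(a^*a+b^*b)^{1/2}$. The polar decomposition of the
matrix $\left(\begin{smallmatrix}a&0\\b&0\end{smallmatrix}\right)$ provides
$x,y\in\M$ with
\begin{equation}\label{E:polar}
a=xh,\qquad b=yh,\qquad x^*x+y^*y=s(h).
\end{equation}
In particular, $a^*a\le h^2$ implies that $a=xh$ for a contraction $x$, so the
norm is monotone on positive elements.

Our first lemma is well known. For $p<\infty$ it is \cite[Lemma 2.2]{JS}, and
the proof below is a variant of the one given there.

\begin{lemma}\label{T:dense}
Let $h\in L^p_+$ and $q=s(h)$. Each $a\in qL^p$ is the limit of a bounded
sequence in $h\M$.
\end{lemma}

\begin{proof}
For $p=\infty$, take $h(h+\frac1n)^{-1}a$. For $1\le p<\infty$, if
$b\in L^{p'}$ annihilates $h\M$, then $bh=0$, so $bq=0$ and $b$ annihilates
$qL^p$. Now apply the Hahn-Banach theorem.

It remains to pass from $2p$ to $p$. Put $k=h^{1/2}$ and assume that $k\M$ is
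dense in $qL^{2p}$. By H\"older's inequality the closure of $h\M$ contains
$kqL^{2p}=kL^{2p}$. Use the polar decomposition to write $a=bc$ with
$b\in qL^{2p}$ and $c\in L^{2p}$, and choose $x_n\in\M$ with $kx_n\to b$. Then
$kx_nc\in kL^{2p}$ and $kx_nc\to a$.
\end{proof}

The next inequality is not sharp (compare \cite[Lemma 5.1]{FK}), but any
exponent will do for us. The device of repeated squaring is taken from
\cite[Lemma 2.3]{JS}.

\begin{lemma}\label{T:mono}
If $p<\infty$ and $n\in\{1,2,4,8,\dots\}$ is greater than $p$, then
\begin{equation}\label{E:super}
\|c\|_p^n+\|d\|_p^n\le\|c+d\|_p^n,\qquad c,d\in L^p_+.
\end{equation}
For every $p\le\infty$, a bounded increasing net in $L^p_+$ converges.
\end{lemma}

\begin{proof}
We may assume that $h=(c+d)^{1/2}\in L^{2p}$ has norm one. Write $c^{1/2}=xh$
and $d^{1/2}=yh$ as in \eqref{E:polar}. For any $k\in L^r_+$ we have
$\|xk\|_r^2=\|xk^2x^*\|_{r/2}\le\|xk^2\|_{r/2}$. Use this repeatedly, starting
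from $k=h$, and then apply H\"older's inequality to $xh^p\cdot h^{n-p}$:
$$\|c\|_p^{n/2}=\|xh\|_{2p}^n\le\|xh^n\|_{2p/n}\le\|xh^p\|_2.$$
The same holds for $d$ and $y$, so
$$\|c\|_p^n+\|d\|_p^n\le\Tr\big(h^p(x^*x+y^*y)h^p\big)=\Tr(h^{2p})=1.$$

If $(c_i)$ is bounded and increasing, \eqref{E:super} gives
$\|c_j-c_i\|^n\le\|c_j\|^n-\|c_i\|^n$ for $i\le j$, so the net is Cauchy. For
$p=\infty$ the last assertion is monotone convergence in $\M$.
\end{proof}

\section{$L^p$ modules and their coefficients}

The definitions in this section are those of \cite[Section 3]{JS}.

\begin{definition}
An \textbf{$L^{p/2}$-valued inner product} on a right $\M$-module $\X$ is a
sesquilinear map $\X\times\X\to L^{p/2}$, linear in the second variable, such
that
$$\ip{\xi}{\eta x}=\ip{\xi}{\eta}x,\qquad \ip{\xi}{\eta}^*=\ip{\eta}{\xi},
\qquad \ip{\xi}{\xi}\ge0$$
for $\xi,\eta\in\X$ and $x\in\M$, and $\ip{\xi}{\xi}=0$ only for $\xi=0$.
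\end{definition}

We put $|\xi|=\ip{\xi}{\xi}^{1/2}\in L^p$ and $\|\xi\|=\|\,|\xi|\,\|_p$. This is
a quasinorm, because $|\xi+\eta|^2\le2|\xi|^2+2|\eta|^2$. For $p<\infty$ it
defines the topology of $\X$. For $p=\infty$ we use instead the seminorms
$\varphi(|\xi|^2)^{1/2}$, $\varphi\in\M_*^+$. On $L^p$ itself, with
$\ip{a}{b}=a^*b$, this agrees with our earlier convention. Vectors $\xi,\eta$
are \textit{orthogonal} if $\ip{\xi}{\eta}=0$.

Now we construct the coefficient $|\xi|^{-1}\ip{\xi}{\eta}$. The statement is a
one-sided form of the Cauchy-Schwarz factorization in
\cite[Proposition 3.2]{JS}, where positivity of the Gram matrix is proved
separately for semifinite and purely infinite algebras. One can simply test the
matrix against its own negative part.

\begin{proposition}\label{T:coeff}
Let $\xi\in\X$ and $q=s(|\xi|)$. For each $\eta\in\X$ there is a unique
$C_\xi\eta\in qL^p$ with
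$$\ip{\xi}{\eta}=|\xi|\,C_\xi\eta.$$
The map $C_\xi$ is a module map, and $|C_\xi\eta|^2\le|\eta|^2$. In particular
$C_\xi$ and $\ip{\xi}{\cdot\,}$ are continuous.
\end{proposition}

\begin{proof}
Consider the self-adjoint matrix
$$G=\begin{pmatrix}\ip{\xi}{\xi}&\ip{\xi}{\eta}\\
\ip{\eta}{\xi}&\ip{\eta}{\eta}\end{pmatrix}=G_+-G_-\in L^{p/2}(M_2(\M)).$$
For $z\in M_2(\M)$, the diagonal entries of $z^*Gz$ are
$|\xi z_{1j}+\eta z_{2j}|^2\ge0$. When $z=s(G_-)$ we have $z^*Gz=-G_-$. So the
positive matrix $G_-$ has zero diagonal, and therefore $G_-=0$.

Let $u,w$ be the columns of $G^{1/2}$, so that $u^*u=|\xi|^2$,
$u^*w=\ip{\xi}{\eta}$, and $w^*w=|\eta|^2$. By \eqref{E:polar}, $u=v|\xi|$ for a
column $v$ over $\M$ with $v^*v=q$. Then $C_\xi\eta=v^*w$ lies in $qL^p$ and
satisfies
$$\ip{\xi}{\eta}=|\xi|v^*w,\qquad |v^*w|^2=w^*vv^*w\le|\eta|^2.$$
Left multiplication by $|\xi|$ is injective on $qL^p$. This gives uniqueness,
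and uniqueness shows that $C_\xi$ is a linear module map.
\end{proof}

\begin{definition}
A \textbf{right $L^p$ $\M$-module} is a right $\M$-module with an
$L^{p/2}$-valued inner product in which every bounded Cauchy net converges.
\end{definition}

For $p<\infty$ this is completeness in the norm. For $p=\infty$ it is the
condition on the unit ball in \cite[Definition 3.3]{JS}; the word ``closed''
there is used in the sense of ``complete''.

Given projections $\{q_\alpha\}_{\alpha\in I}$ in $\M$, the \textbf{column sum}
$\bigoplus_c q_\alpha L^p$ consists of the families $(a_\alpha)$,
$a_\alpha\in q_\alpha L^p$, for which the finite partial sums of
$\sum a_\alpha^*a_\alpha$ are bounded in $L^{p/2}$. By Lemma \ref{T:mono} it is
equivalent to ask that the series converge. The inner product is
$$\ip{(a_\alpha)}{(b_\alpha)}=\sum a_\alpha^*b_\alpha,$$
which converges by polarization. Modules of this form are called
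\textit{principal}.

Here is the structure theorem, \cite[Theorem 3.5]{JS} (Theorem 3.6 in the
journal version), together with an explicit isomorphism.

\begin{theorem}\label{T:main}
Let $0<p\le\infty$. Every right $L^p$ $\M$-module $\X$ is isometrically
isomorphic, as a module, to a principal one. In fact, let $\{\xi_\alpha\}$ be
any maximal family of nonzero, mutually orthogonal vectors in $\X$, and put
$q_\alpha=s(|\xi_\alpha|)$. Then
$$\Phi:\X\to\bigoplus_c q_\alpha L^p,\qquad \Phi\eta=(C_{\xi_\alpha}\eta),$$
is a bijective module map which preserves inner products.
\end{theorem}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Maximal families exist by Zorn's lemma. Fix one, and abbreviate
$h_\alpha=|\xi_\alpha|$ and $C_\alpha=C_{\xi_\alpha}$.

\medskip
\underline{\textit{Step 1: Multiples of one vector}}

Let $a\in q_\alpha L^p$. By Lemma \ref{T:dense}, $a$ is the limit of a bounded
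sequence $h_\alpha x_n$ with $x_n\in\M$. Since $|\xi_\alpha x|=|h_\alpha x|$ for
all $x\in\M$, the sequence $\xi_\alpha x_n$ is bounded and Cauchy. Call its
limit $U_\alpha a$. Taking limits in
$\ip{\eta}{\xi_\alpha x_n}=(C_\alpha\eta)^*h_\alpha x_n$, we get
\begin{equation}\label{E:adj}
\ip{\eta}{U_\alpha a}=(C_\alpha\eta)^*a,\qquad\eta\in\X.
\end{equation}
(This also shows that $U_\alpha a$ does not depend on the choice of $x_n$.)

We have $C_\alpha\xi_\beta=\delta_{\alpha\beta}h_\alpha$, so \eqref{E:adj} gives
$\ip{\xi_\beta}{U_\alpha a}=\delta_{\alpha\beta}h_\alpha a$. This identifies the
coefficient $C_\beta U_\alpha a$, and a second use of \eqref{E:adj} gives the
inner products:
\begin{equation}\label{E:orth}
C_\beta U_\alpha a=\delta_{\alpha\beta}\,a,\qquad
\ip{U_\alpha a}{U_\beta b}=\delta_{\alpha\beta}\,a^*b
\qquad(a\in q_\alpha L^p,\ b\in q_\beta L^p).
\end{equation}

\medskip
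\underline{\textit{Step 2: Bessel's inequality}}

For $\eta\in\X$ and a finite set $F$ of indices, \eqref{E:adj} and
\eqref{E:orth} imply
$$0\le\Big|\eta-\sum_{\alpha\in F}U_\alpha C_\alpha\eta\Big|^2
=|\eta|^2-\sum_{\alpha\in F}|C_\alpha\eta|^2.$$
So $\Phi$ is a module map into the column sum. If $\Phi\eta=0$, then $\eta$ is
orthogonal to every $\xi_\alpha$, and $\eta=0$ by maximality. Thus $\Phi$ is
injective.

\medskip
\underline{\textit{Step 3: Summing the series}}

Let $(a_\alpha)\in\bigoplus_c q_\alpha L^p$. For finite $F$, put
$\zeta_F=\sum_{\alpha\in F}U_\alpha a_\alpha$ and
$S_F=\sum_{\alpha\in F}a_\alpha^*a_\alpha$. By \eqref{E:orth},
$$|\zeta_F|^2=S_F,\qquad|\zeta_F-\zeta_{F'}|^2=S_{F\cup F'}-S_{F\cap F'}.$$
The bounded net $(S_F)$ converges by Lemma \ref{T:mono}. Hence $(\zeta_F)$ is
bounded and Cauchy; let $\zeta$ be its limit. By continuity, \eqref{E:orth}
gives $C_\beta\zeta=a_\beta$ for all $\beta$, so $\Phi$ is surjective. Likewise
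\eqref{E:adj} gives
$$\ip{\eta}{\zeta}=\sum(C_\alpha\eta)^*a_\alpha=\ip{\Phi\eta}{\Phi\zeta},
\qquad\eta\in\X.$$
Since $\Phi$ is injective, every vector of $\X$ arises as such a $\zeta$. So
$\Phi$ preserves inner products, and in particular it is isometric. \qed

\bigskip

The proof shows that every vector has the expansion
$\eta=\sum U_\alpha C_\alpha\eta$. It follows that
\begin{equation}\label{E:span}
\X=\overline{\operatorname{span}}\,\bigcup_\alpha\xi_\alpha\M.
\end{equation}

\section{Corners and commutants}

From now on $p<\infty$. We write $L(\cdot)$ and $R(\cdot)$ for left and right
actions, and commutants are taken among the bounded linear operators on a
module. Left $L^p$ modules are defined by symmetry.

Let $e,f$ be projections with central support 1 in a von Neumann algebra $\A$,
and consider the \textbf{corner} $\X=eL^p(\A)f$. Since
$fL^r(\A)f=L^r(f\A f)$ \cite[Fact 1.4]{RX}, it is a right $L^p$ $f\A f$-module
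with inner product $\xi^*\eta$. It is also a left $L^p$ $e\A e$-module with
inner product $\xi\eta^*$.

By Theorem \ref{T:main}, every faithful right $L^p$ $\N$-module is a corner with
$f\A f=\N$. Indeed, the usual placement of $(a_\alpha)$ in one column of a
matrix (see \cite[Section 3.1]{CV}) identifies $\bigoplus_c q_\alpha L^p(\N)$
with $eL^p(\A)f$, where
$$\A=\mathcal{B}(\ell^2(I))\,\bar\otimes\,\N,\qquad
e=\sum e_{\alpha\alpha}\otimes q_\alpha,\qquad f=e_{11}\otimes1.$$
Faithfulness says that $e$ has central support 1. Taking adjoints gives the
corresponding statement for left modules.

Both actions on a corner are isometric. To see this for $x\in e\A e$, let
$0<t<\|x\|$ and $r=\chi_{(t,\infty)}(|x|)$. Since $f$ has central support 1,
there is a nonzero $\xi\in rL^p(\A)f$, and it satisfies
$|x\xi|^2\ge t^2|\xi|^2$.

The following is \cite[Proposition 6.1]{JS}; for $L^p(\M)$ itself and $p\ge1$
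it is due to Terp \cite{Te}.

\begin{proposition}\label{T:comm}
On $\X=eL^p(\A)f$ we have $R(f\A f)'=L(e\A e)$ and $L(e\A e)'=R(f\A f)$.
\end{proposition}

\begin{proof}
By symmetry it suffices to show that a contraction $T\in R(f\A f)'$ belongs to
$L(e\A e)$. Fix $\xi\in\X$, and put $d=(|T\xi|^2-|\xi|^2)_+$ and $g=s(d)$. Then
$$|T(\xi g)|^2=|\xi g|^2+d,\qquad\|T(\xi g)\|\le\|\xi g\|,$$
so \eqref{E:super} forces $d=0$. Thus $|T\xi|^2\le|\xi|^2$. By \eqref{E:polar}
and the polar decomposition of $\xi$, we have $T\xi=x\xi$ for some
$x\in e\A s_\ell(\xi)$.

Choose such an $x_\alpha$ for each member $\xi_\alpha$ of a maximal orthogonal
family. The projections $s_\alpha=s_\ell(\xi_\alpha)$ are mutually orthogonal.
For finite $F$, the module maps $L(\sum_Fx_\alpha)$ and $TL(\sum_Fs_\alpha)$
agree on every $\xi_\beta$, so they are equal by \eqref{E:span}. Hence
$\|\sum_Fx_\alpha\|\le1$. As the $x_\alpha$ have orthogonal right supports,
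$\sum x_\alpha$ converges strongly to some $x\in e\A e$. Now $T$ and $L(x)$
agree on every $\xi_\beta$, so $T=L(x)$.
\end{proof}

\section{$L^p$ bimodules}

In this section $0<p<\infty$ and $p\ne2$. An \textbf{$L^p$ $\M$-$\N$ bimodule}
is a left $L^p$ $\M$-module and right $L^p$ $\N$-module for which the two
actions commute and the two norms agree. We assume that both actions are
faithful. Our one additional tool is a theorem of Raynaud and Xu, which extends
earlier work of Yeadon and Kosaki.

\begin{theorem}[{\cite[Theorem A1]{RX}}]\label{T:clarkson}
Elements $\xi,\eta$ of a noncommutative $L^p$ space satisfy
\begin{equation}\label{E:clarkson}
\|\xi+\eta\|^p+\|\xi-\eta\|^p=2(\|\xi\|^p+\|\eta\|^p)
\end{equation}
if and only if $s_\ell(\xi)\perp s_\ell(\eta)$ and $s_r(\xi)\perp s_r(\eta)$.
\end{theorem}

Let $\X$ be an $L^p$ $\M$-$\N$ bimodule. Using its left structure, write
$$\X=eL^p(\A)f,\qquad\M=e\A e,\qquad\mathcal{B}=f\A f.$$
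Proposition \ref{T:comm} gives $R(\N)\subset R(\mathcal{B})$, and the question
is whether these are equal. We answer it by looking at two diagonally opposite
pieces of $\X$. The idea of recognizing such pieces through \eqref{E:clarkson}
comes from Sherman's work on isometries \cite{S}.

\begin{lemma}\label{T:sep}
For any projections $r\in\M$ and $g\in\mathcal{B}$, there is a projection
$k\in\N$ such that $R(k)$ is the identity on $r\X g$ and zero on
$(e-r)\X(f-g)$.
\end{lemma}

\begin{proof}
Any $\xi\in r\X g$ and $\eta\in(e-r)\X(f-g)$ satisfy \eqref{E:clarkson}, which
involves only the norm. Now present $\X$ as a corner using its right structure,
so that right supports belong to $\N$. By Theorem \ref{T:clarkson}, $\xi$ and
$\eta$ have orthogonal right supports in this presentation too. Let $k$ be the
supremum of these supports as $\xi$ ranges over $r\X g$.
\end{proof}

The next two statements contain \cite[Theorems 7.9 and 7.10]{JS}.

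\begin{theorem}\label{T:bimod}
The centers of $\M$ and $\N$ are isomorphic and have the same action on $\X$.
Let $z$ be the largest central projection for which $z\M$ and $z\N$ are both
abelian, and write $z\M=z\N=L^\infty(X,\mu)$.
\begin{enumerate}
\item[(i)] On $z^\perp\X$, the actions of $z^\perp\M$ and $z^\perp\N$ are each
other's commutants.
\item[(ii)] $z\X$ is a column sum $\bigoplus_c\chi_{E_\alpha}L^p(X,\mu)$, with
both actions given by multiplication. If $\X$ is countably generated over $\N$,
this is the $p$-direct integral of a measurable field of Hilbert spaces: the
space of measurable sections with finite norm
$(\int\|\xi(\omega)\|^p\,d\mu)^{1/p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A central projection of $\M$ has the form $r=we$, where $w$ is a central
projection of $\A$. Lemma \ref{T:sep} with $g=wf$ gives $L(r)=R(k)$. Then $R(k)$
commutes with $R(\N)$, so $k$ is central. By symmetry, the central projections
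of $\M$ and $\N$ act as the same set of operators. The actions are isometric, so
the first assertion follows on taking closed linear spans.

(i) The projection $z^\perp$ is a sum of two central projections, one under
which $\M$ has no abelian summand and one under which $\N$ has none. By symmetry
we may assume that $\M$ has no abelian summand. Then there is a projection
$r\in\M$ such that $r$ and $e-r$ both have full central support. (Take a maximal
family of pairs of nonzero, orthogonal, equivalent projections, with different
pairs centrally orthogonal, and add up the first members.)

An operator $D\in L(\M)'$ which vanishes on $r\X$ must be zero. For
$r\M(D\xi)=D(r\M\xi)=0$, which forces $s_\ell(D\xi)=0$ for every $\xi$. The same
holds with $e-r$ in place of $r$.

Let $g\in\mathcal{B}$ be any projection, choose $k$ by Lemma \ref{T:sep}, and put
$P=R(g)$ and $Q=R(k)$. Then $(1-Q)P$ vanishes on $r\X$, while $Q(1-P)$ vanishes
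on $(e-r)\X$. Both operators lie in $L(\M)'$, so both are zero, and
$$P=QP=Q.$$
Thus the closed space $R(\N)$ contains $R(g)$ for every projection
$g\in\mathcal{B}$. Hence $R(\N)=R(\mathcal{B})$, and Proposition \ref{T:comm}
gives (i).

(ii) Apply Theorem \ref{T:main} to the right module $z\X$. The left action
agrees with the right one by the first paragraph. The two inner products also
determine each other, since for either one
$\int_E|\xi|^p\,d\mu=\|\chi_E\xi\|^p$ for all measurable $E$. Each vector has
only countably many nonzero coefficients, so a countably generated module has a
countable index set. The column sum is then the $p$-direct integral of the field
$\omega\mapsto\ell^2(\{\alpha:\omega\in E_\alpha\})$.
\end{proof}

Recall that two von Neumann algebras are Morita equivalent (see \cite{Ri})
exactly when they are isomorphic to $e\A e$ and $f\A f$, for projections $e,f$
with central support 1 in some von Neumann algebra $\A$.

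\begin{corollary}
A faithful $L^p$ $\M$-$\N$ bimodule exists if and only if $\M$ and $\N$ are
Morita equivalent. If the algebras are $\sigma$-finite, the bimodule can then be
chosen countably generated for each action.
\end{corollary}

\begin{proof}
If the algebras are Morita equivalent, take $eL^p(\A)f$. The members of an
orthogonal family in this right module have orthogonal left supports under $e$.
So the family is countable when $e\A e$ is $\sigma$-finite, and \eqref{E:span}
applies. The left action is treated in the same way.

Conversely, suppose that a bimodule exists, and consider the three central
summands in the preceding proof. Under $z$ the algebras are isomorphic. Where
$\M$ has no abelian summand, the equality $R(\N)=R(\mathcal{B})$ gives an
isometric algebra isomorphism $\N\simeq f\A f$. It preserves projections, these
being the contractive idempotents, so it is a *-isomorphism. The third summand
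is symmetric to this one, and Morita equivalence passes to direct sums.
\end{proof}

\end{document}
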